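\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A Feit--Higman theorem for near polygons, and $1$-homogeneous distance-regular graphs with $c_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The locally disconnected $1$-homogeneous distance-regular graphs with $a_1>0$, which include all those with $c_2=1$, are the thick regular near $2D$-gons.
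Let $\Gamma$ be such a graph with diameter $D\ge 21$ and valency $k$.
We show that either $\Gamma$ is a Hamming graph or a dual polar graph, or else $c_{\lceil D/2\rceil}=1$ and $k<(3D^2)^8$.
Thus each diameter $D\ge 21$ admits at most finitely many unknown examples, and a conjecture of Hiraki holds for $D\ge21$.
The main tool extends the Feit--Higman theorem to finite near polygons that need not be distance-regular.
Suppose that all lines have $s+1$ points, and let $n$ be the least distance between two points joined by more than one geodesic.
We prove that if $s\ge 3n^2$, then any two such points at distance $n$ lie in a convex generalized $2n$-gon, so that $n\in\{2,3,4,6\}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This paper concerns the near polygons that arise in the classification of $1$-homogeneous distance-regular graphs.
We first fix our terminology and describe what is known.
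Our general references are \cite{BCN,DKT}.

\smallskip
All graphs are finite and simple.
Let $\Gamma$ be a connected graph with distance function $d$ and diameter $D$, and write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$.
A \emph{geodesic} is a shortest path.
The graph $\Gamma$ is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that each $y\in\Gamma_i(x)$ has $c_i$, $a_i$, $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$, respectively.
Its valency is then $k=b_0$.
Following Nomura \cite{Nomura}, we call $\Gamma$ \emph{$1$-homogeneous} if for each edge $xy$ the nonempty sets $\Gamma_i(x)\cap\Gamma_j(y)$ form an equitable partition, with parameters that do not depend on the edge.

\smallskip
We call $\Gamma$ a \emph{near polygon} if every edge lies in a unique maximal clique, called a \emph{line}, and for every vertex $x$ every line contains a unique vertex nearest to $x$.
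A distance-regular near polygon of diameter $D\ge2$ is a \emph{regular near $2D$-gon}.
Its lines have $s+1$ vertices, where $s=a_1+1$, and each vertex is on $t+1=c_D$ lines.
It is said to have \emph{order} $(s,t)$, and it is \emph{thick} if $a_1>0$.
Its \emph{head} $h$ is the largest $i$ with $c_i=1$.
It is a \emph{generalized $2D$-gon} if $h=D-1$.

\smallskip
Let $\Gamma$ be $1$-homogeneous with $a_1>0$ and $D\ge5$, and put $b=b_1/(\theta_1+1)$, where $\theta_1$ is the second largest eigenvalue.
Koolen, Abdullah, Gebremichel and Lee \cite{KAGL} proved that $\Gamma$ belongs to one of four known families or has valency bounded in terms of $b$, unless $c_2=1$ or $\Gamma$ is a regular near $2D$-gon.
Their theorem gives no bound in these last two cases.
The first is contained in the second by \cite[Corollary 3.3]{JK}, so both lead to the older problem of classifying the thick regular near $2D$-gons.

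\smallskip
We recall the state of that problem.
For $D\ge7$ the only known examples are the Hamming graphs and the dual polar graphs.
Feit and Higman \cite{FH} showed that a generalized $2D$-gon with $s\ge2$ has $D\in\{2,3,4,6\}$.
When $c_2\ge2$, the work of Shult and Yanushka \cite{SY} and of Brouwer and Wilbrink \cite{BW} provides convex subgraphs of every diameter, and this leads to a classification if $D\ge4$ and either $c_2\ge3$ or $(c_2,c_3)=(2,3)$.
Much less is known when $c_2=1$.
Hiraki \cite{Hiraki} constructed convex subgraphs under the assumption $D\ge 2h+1$, and conjectured that $D>2h+1$ forces $h=1$; see \cite[Section 9.6]{DKT}.
Hiraki and Koolen \cite{HK1} and Vanhove \cite{Vanhove} bounded $t$ in terms of $s$ and $D$, but these inequalities do not bound $s$.
To our knowledge, there was no diameter for which the number of examples with $c_2=1$ was known to be finite, apart from the trivial case $D=2$.
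Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a regular near $2D$-gon with $a_1>0$ and $D\ge21$.
Then one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item $\Gamma$ is a Hamming graph.
\item $\Gamma$ is a dual polar graph.
\item $D\le 2h$, $\ a_1+1<3D^2$, and $k\le (a_1+1)^8<(3D^2)^8$.
\end{enumerate}
In particular, for each $D\ge21$ all but finitely many thick regular near $2D$-gons are Hamming graphs or dual polar graphs, and Hiraki's conjecture is true for $D\ge21$.
\end{theorem}

We prove this in Section~\ref{sec:main}.
In the range $D\le 2h$, Hiraki's construction does not apply.
We replace it by the next theorem, which assumes neither distance-regularity nor anything about the diameter.
A subgraph is \emph{convex} if it contains every geodesic between two of its vertices and every line that meets it in two vertices.

\begin{theorem}\label{thm:FH}
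Let $\Gamma$ be a near polygon with $s+1$ vertices on each line.
Let $x,z$ be vertices joined by $c\ge2$ geodesics, with $n=d(x,z)$ as small as possible among all pairs joined by more than one geodesic.
If $s\ge3n^2$, then $x$ and $z$ lie in a convex generalized $2n$-gon of order $(s,c-1)$.
Consequently, $n\in\{2,3,4,6\}$.
\end{theorem}

\begin{remark}
(i) For $n=2$ the conclusion of Theorem~\ref{thm:FH} holds for all $s\ge2$ by \cite{SY}.
For larger $n$ some condition on $s$ is needed.
The Cohen--Tits near octagon, with intersection array $\{10,8,8,2;1,1,4,5\}$, has $(s,n,c)=(2,3,4)$, and there is no generalized hexagon of order $(2,3)$.

(ii) We know of no graph in case (iii) of Theorem~\ref{thm:main}, but we have not proved that this case is empty; see Remark~\ref{rem:open}.
\end{remark}

The rest of the paper is arranged as follows.
Section~\ref{sec:prelim} collects the facts about near polygons that we use.
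Section~\ref{sec:long} contains the proof of Theorem~\ref{thm:FH}.
In Section~\ref{sec:tower} we derive divisibility conditions from a tower of convex subgraphs.
In Section~\ref{sec:eig} we combine them with an eigenvalue inequality to bound the height of the tower.
In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and return to $1$-homogeneous graphs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Near polygons}\label{sec:prelim}
In this section, $\Gamma$ is a near polygon with $s+1\ge3$ vertices on each line.
We write $xy$ for the line through adjacent vertices $x,y$, and $\pi_L(x)$ for the vertex of a line $L$ nearest to $x$.
Put
\[
S(y,x)=\{L : L \text{ is a line through } y \text{ and } \pi_L(x)\ne y\}.
\]
These are the first lines of the geodesics from $y$ to $x$.
A neighbor $y'$ of $y$ satisfies $d(x,y')\le d(x,y)$ if and only if $yy'\in S(y,x)$.
The following observation is standard; cf.\ \cite{BW}.

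\begin{lemma}\label{lem:S}
If $x,x'$ are adjacent and $d(y,x)=d(y,x')$, then $S(y,x)=S(y,x')$.
\end{lemma}
\begin{proof}
Let $L\in S(y,x)$ and $y'=\pi_L(x)$.
Then $d(y',x')\le d(y',x)+1=d(y,x')$, so $L\in S(y,x')$.
The reverse inclusion follows by symmetry.
\end{proof}

Hence, if $X\subseteq\Gamma_i(y)$ induces a connected subgraph, we may write $S(y,X)$ for the common value of $S(y,x)$, $x\in X$.

\begin{lemma}\label{lem:gate}
Let $H$ be a convex subgraph and $x,y\in H$.
Then $H$ contains every line of $S(y,x)$, and hence the component of $\Gamma_{d(x,y)}(x)$ that contains $y$.
If $w\notin H$ is adjacent to $y$, then $d(w,x)=d(y,x)+1$.
In particular, $y$ is the only neighbor of $w$ in $H$.
\end{lemma}
\begin{proof}
A line of $S(y,x)$ contains an edge of a geodesic from $y$ to $x$, so it lies in $H$.
The other assertions follow from this.
\end{proof}

Thus the convex subgraphs are the \emph{strongly closed} subgraphs of \cite{Hiraki,DKT}.
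If $\Gamma$ is a regular near $2D$-gon, then
\[
|S(y,x)|=c_{d(x,y)},\qquad a_i=(s-1)c_i,\qquad b_i=s(c_D-c_i).
\]
We will use five published results about these graphs.

\begin{theorem}\label{thm:known}
Let $\Gamma$ be a thick regular near $2D$-gon of order $(s,t)$ with head $h$.
\begin{enumerate}[\normalfont(i)]
\item {\rm(\cite{FH}; cf.\ \cite[Theorem 6.5.1]{BCN})} If $\Gamma$ is a generalized $2D$-gon, then $D\in\{2,3,4,6\}$.
\item {\rm(\cite[Theorem 9.11]{DKT})} If $D\ge4$, and $c_2\ge3$ or $(c_2,c_3)=(2,3)$, then $\Gamma$ is a dual polar graph or a Hamming graph.
\item {\rm(\cite[Theorem 1.1]{Hiraki}; cf.\ \cite[Proposition 11.3]{DKT})} If $h<m\le D-h$ and $c_{m-1}<c_m$, then any two vertices at distance $m$ lie in a convex subgraph of diameter $m$.
\item {\rm(\cite{BW}; cf.\ \cite{HK2})} If $D$ is even, then $c_D\le(s^2+1)c_{D-1}$.
\item {\rm(\cite{HK1})} We have $t<s^{4D/h-1}$.
\end{enumerate}
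\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Near polygons with long lines}\label{sec:long}
In this section, we prove Theorem~\ref{thm:FH}.
We keep its hypotheses, fix the numbers $n$ and $c$, and put
\[
u=c-1,\qquad \varepsilon=\frac{n(n-1)}{s-1}.
\]
Since $n\ge2$ and $s\ge3n^2$, we have $s-1>2n^2+n$, that is,
\begin{equation}\label{eq:eps}
2\varepsilon<1-\frac{3n}{s-1}.
\end{equation}

The lines of the required polygon through $z$ must be those of $S(z,x)$.
As in \cite{Hiraki}, we move the pair $(x,z)$ while keeping its distance fixed, and the difficulty is to show that the resulting sets of lines fit together.
Hiraki does this with vertices at distance $2n-1$.
We do it by counting closed paths of length $3n$.

\smallskip
A path $p_0,p_1,\ldots,p_j$ is \emph{reduced} if any two consecutive edges lie on different lines.
Every geodesic is reduced.

\begin{lemma}\label{lem:reduced}
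\begin{enumerate}[\normalfont(i)]
\item Every reduced path of length at most $n$ is a geodesic.
\item If $d(x,y)=n$, then each line of $S(y,x)$ is the first line of exactly one geodesic from $y$ to $x$.
The number of these geodesics does not change when $x$ is replaced by a neighbor in $\Gamma_n(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p_0,\ldots,p_i$ is a geodesic and $1\le i<n$, then $S(p_i,p_0)=\{p_{i-1}p_i\}$ by the choice of $n$.
This gives (i) by induction.
A geodesic from $y$ to $x$ with first line $L$ passes through $\pi_L(x)$, and is unique from there on.
So the number of geodesics is $|S(y,x)|$, and Lemma~\ref{lem:S} completes (ii).
\end{proof}

Call two vertices \emph{opposite} if they are at distance $n$ and are joined by exactly $c$ geodesics.
Let $O(y)$ be the subgraph induced on the vertices opposite $y$.
By Lemma~\ref{lem:reduced}(ii), it is a union of components of $\Gamma_n(y)$.
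We will use the following consequence repeatedly.
\begin{equation}\label{eq:move}
\parbox{0.86\textwidth}{\emph{If $X\subseteq O(y)$ is connected, then $|S(y,X)|=c$. On a line $L\in S(y,X)$, every vertex other than the vertices $\pi_L(x)$, $x\in X$, is opposite all of $X$.}}
\end{equation}

For opposite vertices $x,z$ and a line $M\in S(z,x)$, let $\Omega(x,z,M)$ be the set of reduced paths $p_0,\ldots,p_n$ in $O(x)$ with $p_0=z$ and $p_1\in M$.
By \eqref{eq:move}, there are $u$ choices for each line after the first, and $s-1$ choices for the next vertex on each line.
So
\[
|\Omega(x,z,M)|=\omega:=u^{n-1}(s-1)^n.
\]

\begin{lemma}\label{lem:count}
For all but at most $\varepsilon\omega$ of the paths in $\Omega(x,z,M)$, the vertex $p_n$ lies in the component of $O(z)$ that contains $x$.
\end{lemma}
\begin{proof}
Consider the pairs $(p,q)$ in which $p\in\Omega(x,z,M)$, and $q=(q_0,\ldots,q_n)$ is a geodesic from $q_0=x$ to $q_n=p_n$ whose last line is not $p_{n-1}p_n$.
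Each $p$ occurs in exactly $u$ pairs.
For $0\le i\le n$ the path
\begin{equation}\label{eq:arc}
p_{n-i},\ \ldots,\ p_n=q_n,\ \ldots,\ q_i
\end{equation}
is reduced of length $n$, and is therefore a geodesic.

Call $(p,q)$ \emph{bad} if $d(q_i,p_j)\ne n$ for some $i,j$ with $i+j\le n$.
If $(p,q)$ is not bad, then $q$ is a path from $x$ to $p_n$ in $\Gamma_n(z)$, and $p$ has the required property.

Let $(p,q)$ be bad, and choose such a pair $(i,j)$ with $i$ minimal.
Then $i\ge1$ because $p$ lies in $O(x)$, and $i+j<n$ by \eqref{eq:arc}.
This leaves $\binom n2$ possibilities for $(i,j)$.
By minimality, $q_0,\ldots,q_{i-1}$ is a reduced path in $O(z)$, and $q_{i-1}$ is at distance $n$ from each of $p_0,\ldots,p_{n-i+1}$.
Let $L=q_{i-1}q_i$.
By \eqref{eq:arc} for $i-1$, and by Lemma~\ref{lem:S},
\[
L\in S(q_{i-1},p_{n-i+1})=S(q_{i-1},p_j)=S(q_{i-1},z).
\]
Since $d(q_i,p_j)\neq n$, it follows that $q_i=\pi_L(p_j)$.

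Now fix $(i,j)$.
By \eqref{eq:move}, there are at most $cu^{i-1}(s-1)^{i-1}$ choices for $q_1,\ldots,q_{i-1}$ together with $L$.
There are $u^{n-i}(s-1)^{n-i}$ choices for $p_1,\ldots,p_{n-i}$ together with the line $p_{n-i}p_{n-i+1}$.
These data determine $q_i=\pi_L(p_j)$.
So they determine both ends and the first line of the geodesic \eqref{eq:arc}, and hence all of $(p,q)$.
Thus there are at most $\binom n2c\,\omega/(s-1)$ bad pairs.
Each exceptional path occurs in $u$ bad pairs, and $c\le2u$.
The result follows.
\end{proof}

The next lemma turns this estimate into an exact statement.

\begin{lemma}\label{lem:transport}
Let $K$ be a component of $O(y)$, let $M\in S(y,K)$, and let $z,z'\in M$.
\begin{enumerate}[\normalfont(i)]
\item Some vertex of $K$ is opposite both $z$ and $z'$.
\item The set $K\cap O(z)$ lies in a single component of $O(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
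(i) Suppose that $x\in K$ is opposite all of a set $Y$ with $y\in Y\subseteq M$ and $|Y|\le2$, and is not opposite $w\in M$.
Then $d(x,w)=n-1$, so $|S(x,w)|=1$ and there is a line $L\in S(x,Y)\setminus S(x,w)$.
Choose $x'\in L$ different from $x$ and from the vertices $\pi_L(v)$, $v\in Y$.
Then $x'\in K$ is opposite all of $Y$.
Moreover $d(x',w)=n$, so $x'$ is opposite $w$ as well.
Applying this at most twice proves (i).

(ii) A vertex $v\in K\setminus O(z)$ is at distance $n-1$ from $z$, and its neighbors in $K\setminus O(z)$ lie on the unique line of $S(v,z)$.
Hence the components of $K\setminus O(z)$ are cliques.
As $K$ is connected, it suffices to treat two vertices $x',x''\in K\cap O(z)$ that are joined by a path $X\subseteq K$ with at most four vertices.

Consider the reduced paths $p_0,\ldots,p_n$ with $p_0=z$ and $p_1\in M$ in which $p_1,\ldots,p_n$ are opposite all of $X$.
They belong to both $\Omega(x',z,M)$ and $\Omega(x'',z,M)$.
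By \eqref{eq:move} and \eqref{eq:eps}, their number is at least
\[
u^{n-1}(s-4)^n\ge\Bigl(1-\frac{3n}{s-1}\Bigr)\omega>2\varepsilon\omega.
\]
By Lemma~\ref{lem:count}, one of them ends in a vertex that is connected in $O(z)$ to both $x'$ and $x''$.
\end{proof}

Define a graph $\widetilde\Gamma$ as follows.
Its vertices are the pairs $(y,K)$, where $K$ is a component of $O(y)$.
Two pairs $(y,K)$ and $(z,K')$ are adjacent if $y,z$ are adjacent and $K\cap K'\ne\varnothing$; in that case $yz\in S(y,K)$.
We project $\widetilde\Gamma$ to $\Gamma$ by $(y,K)\mapsto y$.
Lemma~\ref{lem:transport} gives the following properties.
\begin{enumerate}[(a)]
\item If $(y,K)$ and $(z,K')$ are adjacent, then $K\cap O(z)\subseteq K'$.
\item The neighbors of $(y,K)$ project bijectively onto the neighbors of $y$ on the $c$ lines of $S(y,K)$.
\item Each line of $S(y,K)$ lifts to a clique through $(y,K)$.
\end{enumerate}
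We call these cliques the lines of $\widetilde\Gamma$.
A path in $\widetilde\Gamma$ is then reduced exactly when its projection is.
Call a reduced path $(p_0,K_0),\ldots,(p_n,K_n)$ \emph{good} if $p_n\in K_0$ and $p_0\in K_n$.

\begin{lemma}\label{lem:good}
If a component $\widetilde H$ of $\widetilde\Gamma$ contains a good path, then all reduced paths of length $n$ in $\widetilde H$ are good.
\end{lemma}
\begin{proof}
Let $(p_0,K_0),\ldots,(p_{n+1},K_{n+1})$ be a reduced path whose initial subpath of length $n$ is good.
We claim that its final subpath of length $n$ is good.
The line $M=p_np_{n+1}$ belongs to $S(p_n,K_n)=S(p_n,p_0)$.
Choose $w\in M\setminus\{p_n,\pi_M(p_0)\}$, and let $(w,K)$ be the corresponding vertex of the lift of $M$ through $(p_n,K_n)$.
Then $w$ is opposite $p_0$.
Also $d(p_1,w)=d(p_1,p_{n+1})=n$ by Lemma~\ref{lem:reduced}(i), so $p_1$ is opposite both $w$ and $p_{n+1}$.
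Using (a), and the fact that $K,K_0,K_1$ are components, we obtain
\begin{align*}
p_0\in K_n\ &\Rightarrow\ p_0\in K\ \Rightarrow\ p_1\in K\ \Rightarrow\ p_1\in K_{n+1},\\
p_n\in K_0\ &\Rightarrow\ w\in K_0\ \Rightarrow\ w\in K_1\ \Rightarrow\ p_{n+1}\in K_1.
\end{align*}
This proves the claim, and its converse follows by reversing the path.
So shifting a path by one step does not affect whether it is good.

Two reduced paths of length $n$ with the same last vertex $v$ and the same last line $L$ can be shifted to the same path.
Hence goodness depends only on the flag $(v,L)$.
If $L'\neq L$ is a line through $v$ and $v'\in L'\setminus\{v\}$, then $(v,L)$ is good if and only if $(v',L')$ is good.
Each vertex is on at least two lines and each line has at least three vertices.
It follows that all flags on one line, and then all flags on two intersecting lines, are good or not good together.
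As $\widetilde H$ is connected, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FH}]
Let $Y$ be the component of $O(x)$ containing $z$.
For $v\in Y$, let $K_v$ be the component of $O(v)$ containing $x$.
The map $v\mapsto(v,K_v)$ embeds $Y$ in a component $\widetilde H$ of $\widetilde\Gamma$.
By Lemma~\ref{lem:count}, a proportion at most $\varepsilon$ of the reduced paths $y_0,\ldots,y_n$ in $Y$ have $y_n\notin K_{y_0}$.
By reversal, a proportion at most $\varepsilon$ have $y_0\notin K_{y_n}$.
Since $2\varepsilon<1$, some path $y_0,\ldots,y_n$ in $Y$ lifts to a good path.
By Lemma~\ref{lem:good}, all reduced paths of length $n$ in $\widetilde H$ are good.

Let $(p_0,K_0),\ldots,(p_n,K_n)$ be one of them, and let $p_n,p_{n+1},\ldots,p_{2n}=p_0$ be any other geodesic of $\Gamma$ between $p_n$ and $p_0$.
The path $p_0,\ldots,p_{2n}$ is reduced by Lemma~\ref{lem:reduced}(ii).
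We show that it lifts to a closed path.
Suppose that it has been lifted as far as $(p_{n+i},K_{n+i})$, where $0\le i<n$.
By goodness, $p_i\in K_{n+i}$.
The path $p_{n+i},\ldots,p_{2n},p_1,\ldots,p_i$ has length $n$, so its first line belongs to $S(p_{n+i},p_i)=S(p_{n+i},K_{n+i})$.
By (b), the lift extends by one step.
At the end, goodness gives $p_n\in K_{2n}\cap K_0$, and so $K_{2n}=K_0$.

Since $S(p_n,K_n)=S(p_n,p_0)$, it follows that every line through $(p_n,K_n)$ has a vertex within distance $n-1$ of $(p_0,K_0)$.
Hence $\widetilde H$ has no geodesic of length $n+1$.
The geodesics of $\widetilde H$ therefore project to reduced paths of length at most $n$, which are geodesics of $\Gamma$.
So the projection maps $\widetilde H$ isometrically onto a subgraph $H$ of diameter $n$.
This subgraph contains the line through each of its edges, and each of its vertices is on exactly $c$ of its lines.
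It contains the unique geodesic between two of its vertices at distance less than $n$, and, as we have just seen, all $c$ geodesics between two of its vertices at distance $n$.
Thus $H$ is a convex generalized $2n$-gon of order $(s,c-1)$.

We have $z\in Y\subseteq H$.
Since $x$ and $y_n$ lie in one component of $\Gamma_n(y_0)$, Lemma~\ref{lem:gate} gives $x\in H$.
The last assertion follows from Theorem~\ref{thm:known}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Towers of convex subgraphs}\label{sec:tower}
In this section, we study the convex subgraphs supplied by Theorem~\ref{thm:known}(iii).
We no longer assume that $s$ is large.

\begin{notation}\label{not:tower}
In this section and the next, $\Gamma$ is a thick regular near $2D$-gon with $s+1$ vertices on each line and head $h$.
We assume that $c_2=1$, or that $c_2=2$ and $c_3\ne3$.
We put
\[
n=h+1,\qquad R=D-h,\qquad e_i=c_i-c_{i-1},\qquad \rho_i=e_{i+1}/e_i\quad(\text{when } e_i>0).
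\]
\end{notation}

\begin{lemma}\label{lem:tower}
Let $n\le m\le R$.
Then $e_m>0$.
Any two vertices $x,y$ at distance $m$ lie in a unique convex subgraph $H(x,y)$ of diameter $m$.
It is a regular near $2m$-gon with intersection numbers $c_1,\ldots,c_m$, and it lies in every convex subgraph containing $x$ and $y$.
\end{lemma}
\begin{proof}
We use induction on $m$, starting from $e_n>0$.
Assume $e_m>0$.
Let $H$ be a convex subgraph of diameter $m$ containing $x,y$, which exists by Theorem~\ref{thm:known}(iii).
Let $H_0$ be the intersection of all convex subgraphs containing $x,y$.
Suppose $v,w\in H_0$ are at distance $m$.
Then the lines of $H$ through $v$ are exactly the $c_m$ lines of $S(v,w)$, and they lie in $H_0$.
Each neighbor $v'$ of $v$ in $H$ is again at distance $m$ from a vertex of $H_0$: if $d(v',w)=m-1$, take a neighbor of $w$ on a line of $S(w,v)\setminus S(w,v')$.
By connectedness, $H=H_0$ and every vertex of $H$ is on $c_m$ lines of $H$.
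This proves the assertions about $H(x,y)$.

It remains to show that $e_{m+1}>0$ if $m<R$.
Suppose $c_{m+1}=c_m$.
Take a neighbor $w$ of $x$ with $d(w,y)=m+1$, and a neighbor $x'\ne x$ of $w$ with $d(x',y)=m$.
By Lemma~\ref{lem:gate}, $x'\notin H$.
Let $Y$ be the component of $\Gamma_m(x)$ containing $y$, so that $Y\subseteq H\cap\Gamma_{m+1}(w)$.
Suppose that $v\in Y$ lies in $\Gamma_m(x')$.
Then $S(v,x)$ and $S(v,x')$ are subsets of $S(v,w)$ of full size, so they are equal.
Thus a neighbor $v'\in Y$ of $v$ satisfies $m\ge d(x',v')\ge d(w,v')-1=m$.
Hence $Y\subseteq\Gamma_m(x')$, and so $Y\subseteq H(x',y)$.

If $v\in Y$ and $d(y,v)<m$, then there is a line in $S(v,x)\setminus S(v,y)$.
As $s\ge2$, it contains a vertex of $Y$ farther from $y$.
So $Y$ contains a vertex $v$ with $d(y,v)=m$.
Then $H=H(y,v)=H(x',y)$, which contradicts $x'\notin H$.
\end{proof}

\begin{lemma}\label{lem:int}
For $n\le m<R$ and $0\le i<m$, the number
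\[
P(i,m)=\prod_{l=i}^{m-1}\frac{c_{m+1}-c_l}{c_m-c_l}
\]
is an integer.
The numbers $\rho_n,\ldots,\rho_{R-1}$ form a nondecreasing sequence of positive integers.
\end{lemma}
\begin{proof}
Let $H'$ be a convex subgraph of diameter $m+1$, and let $x,y\in H'$ be at distance $i$.
There are $\prod_{l=i}^{m-1}s(c_{m+1}-c_l)$ paths $y=y_i,\ldots,y_m$ in $H'$ with $d(x,y_l)=l$ for all $l$.
Each of them lies, together with $x$, in exactly one convex subgraph of diameter $m$, namely $H(x,y_m)$.
Each convex subgraph of $H'$ of diameter $m$ through $x,y$ contains $\prod_{l=i}^{m-1}s(c_m-c_l)$ of them.
So $P(i,m)$ is the number of these subgraphs.
In particular, $\rho_m=P(m-1,m)-1$ is an integer.

Now let $m>n$ and $i=m-2$.
Call the convex subgraphs of $H'$ through $x,y$ \emph{points} if they have diameter $m-1$, and \emph{blocks} if they have diameter $m$.
Every point has the form $H(x,w)$ with $w$ adjacent to $y$.
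By the count above, a block contains $1+\rho_{m-1}$ points, and a point lies in $1+\rho_m\ge2$ blocks.
Let $F$ and $H(x,w)$ be distinct points, so that $w\notin F$.
Choose $v\in F$ with $d(v,y)=m-1$.
Then $d(v,w)=m$, and $H(v,w)$ is the unique block containing both points.
Joining a point outside a block to the points of that block gives $\rho_{m-1}\le\rho_m$.
\end{proof}

If $n=2$, then $\rho_1=1$ is also defined.
This case needs one further remark.

\begin{lemma}\label{lem:c3}
If $n=2$ and $R\ge3$, then $\rho_2\ge3$.
\end{lemma}
\begin{proof}
We have $\rho_2=c_3-2>0$ and $c_3\ne3$, so suppose $c_3=4$.
Take convex subgraphs $F\subset H'$ of diameters $2$ and $3$.
Then $F$ is a grid with $(s+1)^2$ vertices.
The graph $H'$ has $1+4s+6s^2+3s^3$ vertices, of which only $(s+1)^2(2s+1)$ are within distance $1$ of $F$.
Let $w$ be one of the others.
As $H'$ has diameter $3$, each line of $F$ has exactly one vertex at distance $2$ from $w$.
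So $F$ has $s+1$ such vertices $z$, pairwise at distance $2$.
If a line $L$ belonged to both $S(w,z)$ and $S(w,z')$ with $z\neq z'$, then $d(\pi_L(z),z')\le2$, contrary to Lemma~\ref{lem:gate}.
Hence $4=c_3\ge2(s+1)$, which is false.
\end{proof}

We next show that the sequence $\rho_m$ can repeat a value only after a large step.
The argument is modelled on the divisibility conditions for locally projective spaces \cite{DH}.

\begin{lemma}\label{lem:repeat}
Let $n<m<R$ and suppose $\rho_m=\rho_{m-1}$.
Then $e_{m-2}>0$ and $\rho_m\ge2\rho_{m-2}+2$.
\end{lemma}
\begin{proof}
Put $q=\rho_m$ and $[a]=1+q+\cdots+q^{a-1}$.
Let $j\ge0$ be minimal such that $e_{l+1}=qe_l$ for $j<l\le m$, and put $a=m-j\ge2$.
Then $j\ge n-1$: for $n\ge3$ because $e_{n-1}=0<e_n$, and for $n=2$ because $e_1=e_2$ and $q\ge3$.
For $j\le l<m$ the factor of index $l$ in $P(j,m)$ equals $[m+1-l]/[m-l]$.
Hence $P(j,m)=[a+1]$.

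If $e_j=0$, then $P(j-1,m)=[a+1]^2/[a]$.
This is not an integer, since $[a]\ge2$ is coprime to $[a+1]$.
So $e_j>0$, and $r=\rho_j$ is a positive integer with $r<q$.
Put $N=r[a]+1$.
Then
\[
P(j-1,m)=\frac{[a+1]\,(r[a+1]+1)}{N},\qquad r[a+1]\equiv r-q\pmod N,
\]
and therefore
\begin{equation}\label{eq:div}
N\ \text{ divides }\ (q-r)(q-r-1).
\end{equation}

Suppose $r=q-1$.
By Lemma~\ref{lem:c3} we have $j\ne1$, so $j\ge n$.
Let $i$ be the largest index with $c_i<c_{j-1}$, and put $\nu=e_j/(c_{j-1}-c_i)$.
This is a positive integer, since it equals $\rho_{j-1}$ if $j>n$, and $e_n$ if $j=n$.
We have $c_m-c_{j-1}=e_jq^a$ and $c_{m+1}-c_{j-1}=e_jq^{a+1}$, so
\[
P(i,m)=[a+1]\,q^{\,j-1-i}\,\frac{\nu q^{a+1}+1}{\nu q^a+1}.
\]
The denominator $N'=\nu q^a+1$ is coprime to $q$, and $\nu q^{a+1}+1\equiv1-q\pmod{N'}$.
Thus $N'$ divides $q^{a+1}-1$, and hence also $qN'-\nu(q^{a+1}-1)=q+\nu$.
This is impossible, as $q\ge2$ and $a\ge2$.

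So $r\le q-2$, and \eqref{eq:div} gives $r[a]<(q-r)(q-r-1)$.
The right side is less than $q^2$, so $a=2$ and $j=m-2$.
If $q\le2r+1$, then the right side is at most $(r+1)r<r[2]$.
Hence $q\ge2r+2$.
\end{proof}

\begin{corollary}\label{cor:growth}
We have $\rho_{n+i}\ge i+1$ for $0\le i<R-n$, and $e_{n+i}\ge i!\,e_n$ for $0\le i\le R-n$.
Moreover,
\[
c_i\le\tfrac32e_i\quad(n+4\le i\le R),\qquad\qquad c_i\le\tfrac54e_i\quad(n+6\le i\le R).
\]
\end{corollary}
\begin{proof}
The first bound follows by induction from Lemmas~\ref{lem:int} and~\ref{lem:repeat}, and it implies the second.
The numbers $\gamma_i=c_i/e_i$ satisfy $\gamma_n\le2$ and $\gamma_{i+1}=1+\gamma_i/\rho_i$.
So $\gamma_{n+1},\ldots,\gamma_{n+6}$ are at most $3,\frac52,2,\frac32,\frac32,\frac54$, respectively, and the bound $\frac54$ persists from then on.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The height of the tower}\label{sec:eig}
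In this section, we bound $R$.
The characteristic vector of one member of the tower is close to an eigenvector of the next member.
We will see that this forces $\rho_m$ either to stay constant or to grow very quickly.

\begin{lemma}\label{lem:eig}
Let $n\le m<R$, and let $H'$ be a convex subgraph of diameter $m+1$, with distinct eigenvalues $\eta_0>\eta_1>\cdots>\eta_{m+1}$.
\begin{enumerate}[\normalfont(i)]
\item The numbers $\eta_1,\ldots,\eta_m$ are the eigenvalues of the symmetric tridiagonal $m\times m$ matrix $T$ with
\[
T_{ii}=(s-1)c_i,\qquad T_{i,i+1}=\sqrt{s\,c_i\,(c_{m+1}-c_{i+1})}.
\]
\item We have $(\eta_1-sc_m)(sc_m-\eta_2)\le s\,e_{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $c'=c_{m+1}$, and let $A$ be the adjacency matrix of $H'$.
Then $\eta_0=sc'$.
Also $\eta_{m+1}\ge-c'$, because $A+c'I$ is the Gram matrix of the rows of the vertex-line incidence matrix.
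Let $\eta\notin\{sc',-c'\}$ be an eigenvalue with standard sequence $u_0=1,u_1,\ldots,u_{m+1}$.
Put $u_{m+2}=0$, $g_0=0$, and $g_i=u_{i-1}+(s-1)u_i-su_{i+1}$ for $1\le i\le m+1$.
The recurrence for the standard sequence reads
\[
\eta u_i-sc'u_{i+1}=c_ig_i\qquad(0\le i\le m+1).
\]
Add the equations of index $i-1$, $i$, $i+1$ with weights $1$, $s-1$, $-s$ to get
\[
\eta g_i=c_{i-1}g_{i-1}+(s-1)c_ig_i+s(c'-c_{i+1})g_{i+1}\qquad(1\le i\le m).
\]
The coefficient of $g_{m+1}$ is zero, and $g_1=\frac{(sc'-\eta)(\eta+c')}{sc'(c'-1)}\ne0$.
So $\eta$ is an eigenvalue of a tridiagonal matrix similar to $T$.
There are at least $m$ such $\eta$, and (i) follows.

(ii) This is an instance of Temple's inequality.
Let $\chi$ be the characteristic vector of a convex subgraph $H\subset H'$ of diameter $m$.
By Lemma~\ref{lem:gate}, $A\chi=sc_m\chi+\chi'$, where $\chi'$ is the characteristic vector of a set of $se_{m+1}|H|$ vertices outside $H$.
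The matrix $(A-\eta_1I)(A-\eta_2I)$ is positive semidefinite, so
\[
0\le\langle(A-\eta_1I)\chi,(A-\eta_2I)\chi\rangle=\bigl((sc_m-\eta_1)(sc_m-\eta_2)+se_{m+1}\bigr)|H|. \qedhere
\]
\end{proof}

Call an index $m$ with $n+6\le m<R$ \emph{steep} if $\rho_m>\frac19\,s\,\rho_{m-1}\rho_{m-2}$.

\begin{lemma}\label{lem:flat}
If $n+6\le m<R$ and $m$ is not steep, then
\[
\rho_m\le\rho_{m-1}+\frac23+\frac{8\rho_m}{c_{m-1}}\qquad\text{and}\qquad\rho_m\le\frac65\rho_{m-1}.
\]
\end{lemma}
\begin{proof}
The hypothesis says that $e_{m+1}e_{m-2}\le se_m^2/9$.
By Corollary~\ref{cor:growth} we have $c_{m+1}\le\frac54e_{m+1}$, $c_{m-2}\le\frac32e_{m-2}$ and $c_{m-3}\le\frac12e_{m-2}$.
By interlacing, $\eta_2$ is at most the largest row sum of the matrix obtained by deleting the last row and column of $T$.
Hence
\[
\eta_2\le sc_{m-1}+\sqrt{sc_{m+1}}\,\bigl(\sqrt{c_{m-2}}+\sqrt{c_{m-3}}\bigr)
\le sc_{m-1}+\tfrac94\sqrt{se_{m+1}e_{m-2}}
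\le sc_m-\tfrac14se_m.
\]
Now Lemma~\ref{lem:eig}(ii) gives $\eta_1\le sc_m+4\rho_m$.
So $(sc_m+4\rho_m)I-T$ is positive semidefinite, and its last $2\times2$ principal minor yields
\[
(c_m+4\rho_m)(se_m+c_{m-1}+4\rho_m)\ge s\,c_{m-1}\,\rho_me_m.
\]
Divide by $se_mc_{m-1}$ to obtain
\begin{equation}\label{eq:rho}
\rho_m\le\frac{c_m}{c_{m-1}}+\frac{c_m}{se_m}+\frac{4\rho_m}{c_{m-1}}\left(1+\frac{c_m+c_{m-1}}{se_m}+\frac{4\rho_m}{se_m}\right).
\end{equation}

We estimate each term using Corollary~\ref{cor:growth} and $s\ge2$.
We have $c_m-c_n=\sum_{i=n}^{m-1}\rho_ie_i\le\rho_{m-1}c_{m-1}$ and $c_{m-1}\ge120e_n\ge60c_n$.
So the first term of \eqref{eq:rho} is at most $\rho_{m-1}+\frac1{60}$.
The second is at most $\frac58$.
The expression in parentheses is at most $1+\frac34+\frac4{9e_{m-2}}\le2$.
This proves the first inequality.
The second follows from it, since $c_{m-1}\ge120$ and $\rho_{m-1}\ge6$.
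\end{proof}

\begin{proposition}\label{prop:height}
With Notation~\ref{not:tower}, we have $D\le2n+9$.
If $n$ is even, then $D\le2n+8$.
\end{proposition}
\begin{proof}
We first show that if $n+7\le m<R$, then $m-1$ or $m$ is steep.
Suppose that neither is.
Then $\rho_m<2\rho_{m-2}$ by Lemma~\ref{lem:flat}.
Also $c_{m-1}\ge\rho_{m-2}e_{m-2}\ge120\rho_{m-2}$, so $8\rho_m/c_{m-1}<\frac13$.
Lemma~\ref{lem:flat} now gives $\rho_m<\rho_{m-1}+1$, and so $\rho_m=\rho_{m-1}$ by Lemma~\ref{lem:int}.
This contradicts Lemma~\ref{lem:repeat}.

Let $m^*$ be the odd member of $\{n+9,n+10\}$, and suppose $m^*<R$.
Then there are steep indices $m_1\in\{n+6,n+7\}$ and $m_2\in\{m_1+1,m_1+2\}$.
Since $\rho_{m_1-1}\ge6$ and $\rho_{m_1-2}\ge5$, we find
\[
\rho_{m^*}\ge\rho_{m_2}>\frac{6s}{9}\,\rho_{m_1}>\frac{6s}{9}\cdot\frac{30s}{9}>2s^2.
\]
On the other hand, apply Theorem~\ref{thm:known}(iv) to a convex subgraph of the even diameter $m^*+1$.
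It gives $e_{m^*+1}\le s^2c_{m^*}\le\frac54s^2e_{m^*}$, a contradiction.
Hence $R\le m^*$, and the result follows from $D=R+n-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regular near polygons and $1$-homogeneous graphs}\label{sec:main}
In this section, we prove Theorem~\ref{thm:main} and apply it to $1$-homogeneous graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\Gamma$ is neither a Hamming graph nor a dual polar graph.
By Theorem~\ref{thm:known}(ii), we are in the situation of Notation~\ref{not:tower}.
If $n\in\{2,3,4,6\}$, then Proposition~\ref{prop:height} gives $D\le20$.
So $n\notin\{2,3,4,6\}$.

Theorem~\ref{thm:FH} now shows that $a_1+1=s<3n^2\le3D^2$.
If $D\ge2h+1$, then $n\le R$, and Lemma~\ref{lem:tower} gives a generalized $2n$-gon of order $(s,c_n-1)$, contrary to Theorem~\ref{thm:known}(i).
Hence $D\le2h$.
By Theorem~\ref{thm:known}(v) we have $t<s^7$, and so $k=s(t+1)\le s^8$.
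This is case (iii).
Only finitely many graphs have a given diameter and bounded valency, and (iii) is impossible when $D>2h+1$.
This proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:hom}
Let $\Gamma$ be a $1$-homogeneous distance-regular graph with $a_1>0$ and $D\ge21$.
Let $b=b_1/(\theta_1+1)$, and let $F$ be the polynomial of degree $10$ in \cite[Theorem 1.2]{KAGL}.
Then one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item $\Gamma$ is a Hamming graph or a dual polar graph.
\item $\Gamma$ is $J(2D,D)$, a halved $2D$-cube or halved $(2D+1)$-cube, the folded Johnson graph $\bar J(4D,2D)$, or a folded halved $4D$-cube.
\item $\Gamma$ is locally connected and $k\le F(b)$.
\item $c_{\lceil D/2\rceil}=1$ and $k<(3D^2)^8$.
\end{enumerate}
In particular, for each $D\ge21$ only finitely many such graphs have $c_2=1$.
\end{corollary}
\begin{proof}
The local graphs of $\Gamma$ are either all connected or all disconnected \cite[Proposition 2.1]{JK}.
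If they are disconnected, then $\Gamma$ is a regular near $2D$-gon by \cite[Corollary 3.3]{JK}, and Theorem~\ref{thm:main} gives (i) or (iv).
If they are connected, then $c_2\ge2$ and $\Gamma$ is not a near polygon, so \cite[Theorem 1.2]{KAGL} gives (ii) or (iii).
Only case (iv) allows $c_2=1$.
\end{proof}

We end with a comment on what is left open.

\begin{remark}\label{rem:open}
A graph in case (iii) of Theorem~\ref{thm:main} has $h\ge11$, $D\le2h$ and $s<3(h+1)^2$, whereas every known thick regular near $2D$-gon has $h\le5$.
There are finitely many such graphs for each value of $h$.
There are also finitely many for each value of $s$, since $k\le s^8$ and only finitely many distance-regular graphs have a given valency $k\ge3$ \cite{BDKM}.
So an absolute bound on the head would complete the classification of thick regular near $2D$-gons of large diameter.
It would also be enough to prove Theorem~\ref{thm:FH} with $3n^2$ replaced by an absolute constant.
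\end{remark}

\end{document}
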